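\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Rm}{\mathring{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\noindent\textbf{\Large Stable Ricci-flat manifolds with full holonomy}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the stability inequality
\[ \int_M |\nabla h|^2 \ge 2\int_M R_{ikjl}h_{ij}h_{kl}, \qquad h\in C_c^\infty(S^2T^*M), \]
holds for B\"ohm's complete Ricci-flat metric on $M=\IR^{p+1}\times F^q$, where $p,q\ge2$ and $F$ is any closed Einstein manifold of positive scalar curvature. No symmetry is imposed on $h$. For $F=S^q$ the inequality holds if and only if $\dim M\ge10$ and $(p,q)\ne(2,7)$. For general $F$ there is one further condition, a sharp lower bound for the Einstein operator of $F$.

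These metrics have full holonomy. Thus, in every dimension from ten on, linear stability of a complete Ricci-flat manifold does not force special holonomy. From dimension eleven on we obtain examples which are also stable under the Ricci flow and locally rigid among metrics of nonnegative scalar curvature.
\end{abstract}

\section{Introduction}

We first recall the stability inequality for a Ricci-flat manifold $(M,g)$. For a symmetric $2$-tensor $h$ write $\Rm(h,h):=\sum R_{ikjl}h_{ij}h_{kl}$ in an orthonormal frame, with signs chosen so that $R_{ijij}$ is a sectional curvature. The metric is \emph{linearly stable} if
\begin{equation}\label{stab}
I(h):=\int_M \left(|\nabla h|^2-2\Rm(h,h)\right)\ge0
\end{equation}
for all compactly supported $h$. Here $I$ is the quadratic form of the Lichnerowicz Laplacian $\Delta_L$, which governs the linearized Ricci flow. When the curvature decays quadratically, (\ref{stab}) is a Hardy inequality for tensors with a matrix-valued potential.

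The standard source of (\ref{stab}) is a parallel spinor, which makes $\Delta_L$ the square of a Dirac operator (see [W], [DWW]). On the other side, the Riemannian Schwarzschild metric is unstable [GPY], and so are the Kerr, Taub-bolt and Chen--Teo metrics [BO]. This suggests the following question.
\begin{center}
\emph{Must a complete, linearly stable, Ricci-flat manifold have special holonomy?}
\end{center}
For closed manifolds a positive answer is conjectured in [Ac]; for four-dimensional gravitational instantons see [BO]. We are not aware of an earlier smooth complete counterexample in any dimension.

Natural candidates were constructed by B\"ohm [B1], [B2]. Let $p,q\ge2$, set $n:=p+q$, and let $(F^q,g_F)$ be closed and connected with $Ric_F=(q-1)g_F$. Then $M=\IR^{p+1}\times F$ carries a smooth complete Ricci-flat metric
\begin{equation}\label{bohm}
g=dr^2+a(r)^2g_{S^p}+b(r)^2g_F,\qquad a(0)=b'(0)=0,\quad a'(0)=b(0)=1,
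\end{equation}
which is asymptotic to the Ricci-flat cone over $S^p\times F$. Note that $\dim M=n+1$.

The stability of the singular cone is understood. Hall, Haslhofer and Siepmann [HHS] showed that cones over products are unstable below dimension ten. Kr\"oncke [K] characterized stable Ricci-flat cones by the spectrum of the link. Less is known about the smooth metrics. For $n\le8$ they approach the cone in an oscillatory way ([B1], see also [AK]), and Gibbons, Hartnoll and Pope [GHP] argued that they then have infinitely many negative modes. In higher dimensions Stolarski [St] used them as singularity models for the Ricci flow, within the class of doubly warped products. This leaves the question of which of the metrics (\ref{bohm}) satisfy (\ref{stab}) for all $h$.

We answer this completely, and as a result the answer to the first question is no. Our examples are noncompact and have dimension at least ten. We make no claim about closed manifolds or about dimension four.

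\subsection{Outline and approach}

Throughout we use the notation
\[ A:=\frac{a'}a,\quad B:=\frac{b'}b,\quad K:=\frac{b''}b,\quad V:=a^pb^q,\quad H:=\frac{V'}V=pA+qB,\quad P:=\frac{p-1}{a^2},\quad Q:=\frac{q-1}{b^2}. \]
If $E(r)>0$ and $f$ has compact support in $(0,\infty)$, then integration by parts gives the ground state identity
\begin{equation}\label{ground}
\int f'^2\,V\,dr=\int\frac{-\Delta E}{E}f^2\,V\,dr+\int E^2\Big(\big(f/E\big)'\Big)^2V\,dr,\qquad \Delta E=E''+HE'.
\end{equation}
See Cowan [C] for this way of producing Hardy inequalities from powers of a positive superharmonic function.

We use the identity in two ways. On tensors with the symmetry of $g$ we need an exact result, so we replace $E$ by a \emph{matrix} of solutions of $\Delta_Lh=0$. Its columns come from $g$ and from the Hessians of radial solutions of $\Delta v=0$ and $\Delta v=1$. This matrix is singular exactly where $A=B$, so stability in the symmetric class is equivalent to $A>B$. The same inequality makes $b^{1-n}$ superharmonic. Taking for $E$ the powers $\frac12$ and $\frac34$ of that function gives two scalar Hardy inequalities, and for $n\ge9$ these control all the other components of $h$.

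The geometry of $F$ enters through a single number.

\begin{dfn}
We let $\lambda(F)$ be the least eigenvalue of the Einstein operator $\nabla^*\nabla-2\Rm$ of $(F,g_F)$ on trace-free, divergence-free (TT) tensors. If there are no such tensors we put $\lambda(F)=+\infty$.
\end{dfn}

The main results are as follows. The metric (\ref{bohm}) is linearly stable if and only if
\begin{equation}\label{cond}
n\ge9,\qquad (p,q)\ne(2,7),\qquad \lambda(F)\ge-\frac{(n-1)(q-1)}4 .
\end{equation}
Under the slightly stronger conditions
\begin{equation}\label{strict}
n\ge10,\qquad (p,q)\ne(2,8),\qquad \lambda(F)>-\frac{(n-1)(q-1)}4,
\end{equation}
the inequality improves to $I(h)\ge c\int_M|\nabla h|^2$ with $c>0$. In that case $g$ attracts the Ricci--DeTurck flow of all perturbations which are small in $L^2\cap L^\infty$. Moreover every small, sufficiently decaying perturbation with nonnegative scalar curvature is isometric to $g$.

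\subsection{Examples}

\begin{enumerate}
\item \textbf{Spheres.} On trace-free tensors the Einstein operator of $S^q$ is $\nabla^*\nabla+2$, so the condition on $\lambda(F)$ is automatic. Hence $\IR^{d-2}\times S^2$ is a simply connected, linearly stable Ricci-flat manifold with holonomy $SO(d)$ for every $d\ge10$. It satisfies (\ref{strict}) for $d\ge11$.

\item \textbf{Dimension ten.} The metrics on $\IR^4\times S^6$, $\IR^5\times S^5$, $\IR^6\times S^4$, $\IR^7\times S^3$ and $\IR^8\times S^2$ are stable, while the one on $\IR^3\times S^7$ is not. The last two have the same asymptotic cone, so the cone does not decide stability.

\item \textbf{Symmetric spaces.} If $F$ has nonnegative curvature operator then its Lichnerowicz Laplacian is nonnegative, and so $\lambda(F)\ge-2(q-1)$. The last condition in (\ref{cond}) then follows from the first. This covers Einstein products of compact irreducible symmetric spaces.

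\item \textbf{Arbitrary $F$.} For fixed $F$, the conditions (\ref{strict}) hold for all large $p$. Thus every closed Einstein manifold of positive scalar curvature is a totally geodesic deformation retract of a stable Ricci-flat manifold with full holonomy.
\end{enumerate}

\section{Main Results}

From now on $(M,g)$ is as in (\ref{bohm}), and $c,C$ denote positive constants depending only on $(M,g)$.

\begin{thm}\label{main}
The metric $g$ is linearly stable if and only if (\ref{cond}) holds. In that case its restricted holonomy group is $SO(n+1)$.
\end{thm}

The equation $Ric=0$ reads
\begin{equation}\label{ode}
A'+HA=P,\qquad B'+HB=Q,\qquad H'=-pA^2-qB^2 .
\end{equation}
Equivalently $B'=K-B^2$, $A'=-A^2-\frac qpK$, and
\begin{equation}\label{PQ}
Q=K+pAB+(q-1)B^2,\qquad \frac p{a^2}=pA^2+\frac q{p-1}\,(pAB-K).
\end{equation}
Since $(VA)'=VP$ and $(VB)'=VQ$, we have $A,B>0$. Also $S:=pP+qQ=H'+H^2\le H^2$ and $(1/H)'\ge1/n$. Therefore
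\begin{equation}\label{rough}
A+B\le H\le n/r,\qquad P+Q+|A'|+|B'|\le CH^2 .
\end{equation}

We start by deciding when $A-B$ keeps its sign. The change of behaviour at $n=9$ is due to B\"ohm [B1]. The two cases in which our barrier is an exact trajectory, $(p,q)=(3,6)$ and $(2,8)$, are among the integrable cases of Dancer and Wang [DW].

\begin{lemma}\label{phase}
(i) \quad $A>B$ on $(0,\infty)$ if and only if $n\ge9$ and $(p,q)\ne(2,7)$. In that case $rH\to n$ and $r^2P,\,r^2Q\to n-1$ as $r\to\infty$.\\
(ii) \quad Let $z:=p(A-B)/H$, and let a dot denote the derivative in $t:=\frac1n\log V$. If $n\ge10$ and $(p,q)\ne(2,8)$, then $\liminf_{t\to\infty}\dot z/z>-\frac{n-1}2$.
\end{lemma}

\begin{proof}
Put $\kappa:=q/p$ and $y:=p(P-Q)/S$. Then
\begin{equation}\label{yz}
1-z=\frac{nB}H,\quad 1+\kappa z=\frac{nA}H,\quad 1-y=\frac{nQ}S,\quad 1+\kappa y=\frac{nP}S,\quad \Big(\frac1H\Big)'=1-\frac S{H^2}=\frac{1+\kappa z^2}n .
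\end{equation}
So $y,z\in(-1/\kappa,1)$, $H$ is comparable to $1/r$, $t$ ranges over $\IR$, and $(y,z)\to(1,1)$ as $t\to-\infty$. From (\ref{ode}) and $(\log(P/Q))'=-2(A-B)$ we get
\begin{equation}\label{sys}
\dot y=-2z(1-y)(1+\kappa y),\qquad \dot z=(n-1-\kappa z^2)(y-z).
\end{equation}
Note that $n-1-\kappa=n(p-1)/p>0$.

\emph{A barrier.} Let $\gamma=2$ if $p\ge3$ and $\gamma=3$ if $p=2$. Set $D:=1+(\gamma-1)y$ and $f(y):=\gamma y/D$. Let $\Gamma(y,z)$ be the derivative of $\delta:=f(y)-z$ along (\ref{sys}). Then $\Gamma(y,f(y))=y(1-y)D^{-3}\,\Pi(y)$, where
\[ \Pi(y)=(\gamma-1)\big((n-1)D^2-\kappa\gamma^2y^2\big)-2\gamma^2(1+\kappa y)=
\begin{cases}
n-9+(n-1-4\kappa)(2y+y^2), & p\ge4,\\
\frac13(q-6)(1-y)(3+y), & p=3,\\
(q-8)(1-y)(2+y), & p=2.
\end{cases} \]
Thus $\Pi\ge0$ on $[0,1]$ if $n\ge9$ and $(p,q)\ne(2,7)$, and $\Pi\le0$ there if $(p,q)=(2,7)$. We can write $\dot\delta=\Gamma(y,f(y))-k(t)\delta$, with $k$ continuous and $k(t)\to\partial_z\Gamma(1,1)=n-1-\kappa>0$ as $t\to-\infty$. Integrating from $-\infty$, we see that $\delta$ has the (weak) sign of $\Pi$ for as long as $y\ge0$.

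Suppose $n\ge9$ and $(p,q)\neq(2,7)$, and consider a first zero of $yz$. If $y=0$ there, then $0\le z\le f(0)=0$, so the trajectory reaches an equilibrium in finite time. If $z=0<y$, then $\dot z>0$. Both are impossible. Hence $z>0$ for all $t$, that is, $A>B$.

Now let $p,q$ be arbitrary and suppose $z>0$ for all $t$. Then $y$ decreases to a limit $y_\infty<1$. The second equation in (\ref{sys}) gives $z\to y_\infty$, so $y_\infty\ge0$, and then the first gives $y_\infty=0$. The limits in (i) follow from (\ref{yz}). Moreover $\sigma:=z/y$ is positive and defined for all $t$, and
\begin{equation}\label{ric}
\dot\sigma=\pi(\sigma)+o(1)(1+\sigma^2)\quad\text{as }t\to\infty,\qquad \pi(\sigma):=2\sigma^2-(n-1)(\sigma-1).
\end{equation}
If $n\le8$ then $\pi(\sigma)\ge c(1+\sigma^2)$, so $\sigma$ blows up in finite time, a contradiction. If $(p,q)=(2,7)$ then $\pi(\sigma)=2(\sigma-2)^2$, while $z\ge f(y)$ gives $\liminf\sigma\ge3$. Again $\sigma$ blows up. This proves (i).

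In case (ii) we have $\sigma\le\gamma$, and $\pi<0$ on $[2-\varepsilon,\gamma]$ for some $\varepsilon\in(0,1)$, because $\pi(2)=9-n$ and $\pi(3)=20-2n$. By (\ref{ric}), $\sigma\le2-\varepsilon$ for large $t$. Since $\dot z/z=-(n-1-\kappa z^2)(1-1/\sigma)$, the claim follows.
\end{proof}

The next lemma supplies the scalar Hardy inequalities.

\begin{lemma}\label{hardy}
Suppose $A>B$ on $(0,\infty)$. Then $0<K<AB$. For $0<\theta<1$ and Lipschitz $f$ with compact support in $(0,\infty)$,
\begin{equation}\label{H}
\int f'^2V\,dr\ge\int W_\theta f^2V\,dr,\qquad W_\theta:=\theta(n-1)\left[K+pB(A-B)+(1-\theta)(n-1)B^2\right].
\end{equation}
Moreover $W_\theta\ge\theta(1-\theta)(n-1)Q$.
\end{lemma}

\begin{proof}
Differentiating the first identity in (\ref{PQ}) gives $K'=-HK+pAB(A-B)$. It follows that
\[ (AB-K)'=-\Big((p+1)A+\frac{q(p-1)}pB\Big)(AB-K)+\frac{n(p-1)}pAB^2 . \]
So $VK$ and $a^{p+1}b^{q(p-1)/p}(AB-K)$ vanish at $r=0$ and are strictly increasing. This proves $0<K<AB$.

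Since $\Delta\log b=Q$, we have
\begin{equation}\label{super}
-\Delta b^{-\beta}=(\beta Q-\beta^2B^2)\,b^{-\beta}.
\end{equation}
Take $E=b^{-\theta(n-1)}$ in (\ref{ground}) and use $Q=K+pB(A-B)+(n-1)B^2$. This gives both remaining claims.
\end{proof}

We turn to the symmetric tensors $h=u\,dr^2+\phi\,a^2g_{S^p}+\psi\,b^2g_F$, where $u,\phi,\psi$ depend only on $r$. We identify $h$ with the triple $(u,\phi,\psi)$, so that $|h|^2=u^2+p\phi^2+q\psi^2$. By (\ref{curv}) and (\ref{vert}) below, $I(h)$ is a positive constant times
\begin{equation}\label{I0}
I_0(h):=\int_0^\infty\big(|h'|^2+\ip{\mathcal Mh}{h}\big)V\,dr,
\end{equation}
where $\mathcal M$ is the self-adjoint matrix given by
\[ \ip{\mathcal Mh}h=-2pA'(u-\phi)^2-2qB'(u-\psi)^2-2pqAB(\phi-\psi)^2 . \]

\begin{lemma}\label{radial}
$I_0\ge0$ on triples with compact support in $(0,\infty)$ if and only if $A>B$ on $(0,\infty)$.
\end{lemma}

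\begin{proof}
Define
\[ L:=(-H,A,B),\qquad e:=\tfrac1{n+1}(n,-1,-1),\qquad \tau:=\frac1V\int_0^rV,\qquad J_1:=e+\tau L,\qquad J_2:=\frac LV . \]
Both $L$ and $e$ are trace-free. With $g=(1,1,1)$ we have
\[ \mathcal Mg=0,\qquad \mathcal Me=2L',\qquad \mathcal ML=(L'-HL)'. \]
The first two identities are immediate. For the third, (\ref{ode}) gives $A''=-2AP-(HA)'$, and hence
\[ (A'-HA)'=-2A'(H+A)-2qAB(A-B). \]
This is the middle component of $\mathcal ML$. The last component is symmetric to it, and the first follows by taking traces.

Since $J_1'=L+\tau(L'-HL)$ and $VJ_2'=L'-HL$, each of $g,J_1,J_2$ solves $(VJ')'=V\mathcal MJ$. Their mutual Wronskians vanish. For the pairs containing $g$ this is clear, and
\begin{equation}\label{wr}
V\big(\ip{J_1'}{J_2}-\ip{J_1}{J_2'}\big)=|L|^2-\ip{e}{L'-HL}=pA^2+qB^2+H'=0 .
\end{equation}
Finally,
\begin{equation}\label{Ldec}
L=-\frac{n+1}nH\,e+\frac{A-B}n\,(0,q,-p),
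\end{equation}
so $g,J_1,J_2$ are linearly independent exactly where $A\ne B$.

Suppose $A>B$. Define a matrix $\mathcal R(r)$ by $\mathcal RJ=J'$ for $J=g,J_1,J_2$. It is self-adjoint because the Wronskians vanish, and it satisfies $\mathcal R'+\mathcal R^2+H\mathcal R=\mathcal M$. Integration by parts gives the matrix form of (\ref{ground}):
\begin{equation}\label{square}
I_0(h)=\int_0^\infty|h'-\mathcal Rh|^2\,V\,dr\ge0 .
\end{equation}

Now suppose $A>B$ fails. Since it holds near $0$, we have $A(r_0)=B(r_0)$ for some $r_0$, and then $J_1(r_0)=\mu J_2(r_0)$ for some $\mu\in\IR$. Let $h=J_1$ on $(0,r_0]$ and $h=\mu J_2$ on $[r_0,\infty)$. By (\ref{rough}) and $\tau\le r$, the quantity $|h|+r|h'|$ is bounded near $0$ and is $O(1/(rV))$ at infinity. Also $|\mathcal M|\le Cr^{-2}$, $V\sim r^p$ at $0$ with $p\ge2$, and $V$ is increasing. Hence $I_0(h)$ converges absolutely, there are no boundary terms at $0$ or $\infty$, and cutting $h$ off near $0$ and $\infty$ changes $I_0$ arbitrarily little. Integrating by parts and using (\ref{wr}),
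\[ I_0(h)=V\big(\ip{J_1'}{\mu J_2}-\ip{\mu J_2'}{J_1}\big)(r_0)=0 . \]
If $I_0$ were nonnegative, then $h$ would minimize it under compactly supported variations, so $h'$ would have no jump at $r_0$. Uniqueness for the ODE would then give $J_1\equiv\mu J_2$. This is false near $r=0$.
\end{proof}

To handle tensors which vary along $F$ we need one estimate on $F$ itself. Put
\[ \Lambda:=\max\{q-2,\,-\lambda(F)\}. \]

\begin{lemma}\label{fibre}
Every trace-free symmetric $2$-tensor $l$ on $(F,g_F)$ satisfies
\[ \int_F|\nabla l|^2-2\Rm^F(l,l)\ \ge\ \frac q{q-1}\int_F|\dv l|^2-\Lambda\int_F|l|^2 . \]
\end{lemma}

\begin{proof}
The left side is the quadratic form of $\Delta_L-2(q-1)$. On an Einstein manifold the Lichnerowicz Laplacian commutes with the divergence and with the symmetrized covariant derivative (see [Be]). Trace-free tensors split orthogonally into TT tensors, trace-free Hessians of eigenfunctions, and symmetrized derivatives of coclosed eigenforms. All three integrals are diagonal in this splitting, so we check each type.

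For TT tensors the claim follows from the definition of $\lambda(F)$.

If $l=\nabla^2f+\frac\nu qfg_F$ with $-\Delta f=\nu f$, then $\dv l=-\frac{q-1}q(\nu-q)\,df$. Hence $\|\dv l\|^2=\frac{q-1}q(\nu-q)\|l\|^2$, and the left side equals
\[ (\nu-2q+2)\|l\|^2=\frac q{q-1}\|\dv l\|^2-(q-2)\|l\|^2 . \]

If $l$ is the symmetrized derivative of a coclosed $1$-form $\zeta$ with Hodge eigenvalue $\nu$, then $\dv l=-\frac12(\nu-2q+2)\zeta$. The left side equals $2\|\dv l\|^2$, and $2\ge q/(q-1)$.
\end{proof}

We now split a general tensor into blocks. View $M$ as a warped product over $N=(\IR^{p+1},dr^2+a^2g_{S^p})$. Use an orthonormal frame $e_0=\partial_r$, $e_i$ tangent to $S^p$, and $e_\alpha$ tangent to $F$. Write
\[ u=h_{00},\quad \xi_i=h_{0i},\quad h_{ij}=\phi\,\delta_{ij}+k_{ij},\qquad \eta_\alpha=h_{0\alpha},\quad m_{i\alpha}=h_{i\alpha},\qquad h_{\alpha\beta}=\psi\,\delta_{\alpha\beta}+l_{\alpha\beta}, \]
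with $k$ and $l$ trace-free. Let $h_N$ be the block $(u,\xi,\phi,k)$ and let $\omega:=(\eta,m)$. Covariant differentiation along $N$, denoted $\nabla^N$, preserves the blocks $h_N,\omega,\psi,l$.

\begin{lemma}\label{blocks}
Suppose $A>B$ on $(0,\infty)$, and let $h$ have compact support in $\{r>0\}$. Then $I(h)\ge I_1+I_2+I_3$, where
\begin{align*}
I_1&:=\int_M|\nabla^Nh_N|^2+q|\nabla^N\psi|^2+U,\\
I_2&:=\int_M2|\nabla^N\omega|^2-(4K+22B^2)|\eta|^2-4AB|m|^2,\\
I_3&:=\int_M|\nabla^Nl|^2-\Lambda b^{-2}|l|^2,
\end{align*}
and $U:=2qK(u-\phi)^2+2q(B^2-K)(u-\psi)^2-2pqAB(\phi-\psi)^2$.
\end{lemma}

\begin{proof}
The bivectors $e_0\wedge e_i$, $e_i\wedge e_j$, $e_0\wedge e_\alpha$, $e_i\wedge e_\alpha$ are eigenvectors of the curvature operator, with respective eigenvalues
\[ \frac qpK,\qquad K_1:=\frac1{a^2}-A^2=\frac{q\,(pAB-K)}{p(p-1)},\qquad -K,\qquad -AB . \]
The curvature along $F$ is given by the Gauss equation. Using $Ric=0$ to write the diagonal terms as squares of differences, we find
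\begin{equation}\label{curv}
\begin{split}
-2\Rm(h,h)={}&2qK(u-\phi)^2-2qK(u-\psi)^2-2pqAB(\phi-\psi)^2+\tfrac{4q}pK|\xi|^2+2K_1|k|^2\\
&-4K|\eta|^2-4AB|m|^2-2b^{-2}\Rm^F(l,l)-2B^2|l|^2 .
\end{split}
\end{equation}
Here $\Rm^F$ is evaluated on the components $l_{\alpha\beta}$ in the $g_F$-orthonormal frame $be_\alpha$. The terms in $\xi$ and $k$ are nonnegative by Lemma \ref{hardy}, and we drop them.

Let $D$ and $\dv$ denote the connection and divergence of $(F,b^2g_F)$. Of the derivatives along $F$ we keep only
\begin{align*}
\nabla_\alpha h_{00}&=D_\alpha u-2B\eta_\alpha,\\
\nabla_\alpha h_{0\beta}&=D_\alpha\eta_\beta+B\big((u-\psi)\delta_{\alpha\beta}-l_{\alpha\beta}\big),\\
\nabla_\alpha h_{\beta\gamma}&=D_\alpha h_{\beta\gamma}+B(\delta_{\alpha\beta}\eta_\gamma+\delta_{\alpha\gamma}\eta_\beta).
\end{align*}
The second of these occurs twice in $|\nabla h|^2$. After integration by parts on $F$, their contribution is the integral of
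\begin{equation}\label{vert}
\begin{split}
&|Du|^2+q|D\psi|^2+2|D\eta|^2+|Dl|^2+B^2\big(2q(u-\psi)^2+(2q+6)|\eta|^2+2|l|^2\big)\\
&\qquad-8B\,\eta\cdot D(u-\psi)+8B\,\eta\cdot\dv l .
\end{split}
\end{equation}
The terms $\pm2B^2|l|^2$ in (\ref{curv}) and (\ref{vert}) cancel. Since $|Du|^2+q|D\psi|^2\ge\frac q{q+1}|D(u-\psi)|^2$, completing squares gives
\begin{align*}
|Du|^2+q|D\psi|^2-8B\,\eta\cdot D(u-\psi)&\ge-16\,\tfrac{q+1}q\,B^2|\eta|^2,\\
\tfrac q{q-1}|\dv l|^2+8B\,\eta\cdot\dv l&\ge-16\,\tfrac{q-1}q\,B^2|\eta|^2 .
\end{align*}
Now apply Lemma \ref{fibre}, rescaled to $b^2g_F$. The total coefficient of $B^2|\eta|^2$ is $2q+6-32\ge-22$, and the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
\emph{Sufficiency.} Assume (\ref{cond}), so that $A>B$ by Lemma \ref{phase}. If $h$ is trace-free then
\begin{equation}\label{trace}
I(h+fg)=I(h)+(n+1)\int_M|\nabla f|^2 .
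\end{equation}
The set $\{r=0\}$ has codimension $p+1\ge3$, and hence zero capacity. So we may take $h$ trace-free and supported in $\{r>0\}$. We show that each term in Lemma \ref{blocks} is nonnegative. By Kato's inequality, (\ref{H}) applies along each ray to the norm of any block.

Since $W_{1/2}\ge\frac14(n-1)(q-1)b^{-2}$,
\begin{equation}\label{e3}
I_3\ge\Big(\frac{(n-1)(q-1)}4-\Lambda\Big)\int_Mb^{-2}|l|^2\ge0 .
\end{equation}
Since $n\ge9$ and $p\ge2$, we have $2W_{1/2}\ge8K+16B(A-B)+32B^2$. Both $4K+22B^2$ and $4AB$ are therefore at most $\frac{11}{16}\cdot2W_{1/2}$, and
\begin{equation}\label{e2}
I_2\ge\frac58\int_MW_{1/2}|\omega|^2\ge0 .
\end{equation}

The form $I_1$ is invariant under $SO(p+1)$. It is thus the sum of its values on the $SO(p+1)$-average of $(h_N,\psi)$ and on the remainder, and both parts are trace-free. The average has $\xi=k=0$, with $u,\phi,\psi$ constant on $S^p$. For it $|\nabla^Nh_N|^2=u'^2+p\phi'^2+2pA^2(u-\phi)^2$. As $pA^2+qK=-pA'$ and $B^2-K=-B'$, the value of $I_1$ on the average is $|S^p|\int_FI_0(u,\phi,\psi)$. This is nonnegative by Lemma \ref{radial}.

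It remains to treat $I_1$ when the average is zero. Let $h^\circ$ be the trace-free part of $h_N$, and put
\[ x:=u-\phi,\qquad w:=\frac{u+p\phi}{p+1}-\psi,\qquad c_0:=\frac{(p+1)q}{n+1},\qquad X:=|h^\circ|^2\ge\frac p{p+1}x^2,\qquad Y:=c_0w^2 . \]
Since $\tr h=0$, we have $|h_N|^2+q\psi^2=X+Y$, and the gradient terms in $I_1$ equal $|\nabla^Nh^\circ|^2+c_0|\nabla^Nw|^2$. The function $w$ has mean zero on each sphere $S^p$, whose first nonzero eigenvalue is $p$. Hence by (\ref{H})
\begin{equation}\label{G}
I_1\ge\int_M(G+U),\qquad G:=W_{3/4}\,X+\Big(W_{1/2}+\frac p{a^2}\Big)Y .
\end{equation}

We bound $G$ from below. From $n\ge9$, $A>B$ and (\ref{PQ}),
\begin{gather*}
W_{3/4}\ge\tfrac32(n-1)AB,\qquad W_{1/2}\ge(n-1)\Big(\tfrac12K+\min\{\tfrac p2,2\}AB\Big),\\
\frac p{a^2}\ge(n-1)\Big(\frac p{p-1}AB-K\Big).
\end{gather*}
For every integer $p\ge2$ we have $\min\{\frac p2,2\}+\frac p{p-1}\ge3$. Therefore
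\begin{equation}\label{Glow}
G\ge(n-1)\Big[(AB-K)\big(\tfrac32X+3Y\big)+\tfrac52KY\Big].
\end{equation}

Next we bound $-U$ from above. We have $u-\psi=w+\frac{p}{p+1}x$ and $\phi-\psi=w-\frac1{p+1}x$, so
\[ (u-\psi)^2+p(\phi-\psi)^2=(p+1)w^2+\tfrac p{p+1}x^2 . \]
It follows that $-U\le2(n+1)KY+2pq(AB-K)(\phi-\psi)^2$. By the Cauchy--Schwarz inequality,
\[ 2pq(\phi-\psi)^2\le2pq\Big(\frac2{3p(p+1)}+\frac1{3c_0}\Big)\big(\tfrac32X+3Y\big)=\frac{2p(n-1)+4n}{3(p+1)}\big(\tfrac32X+3Y\big). \]
For $n\ge9$ and $p\ge2$ the last fraction is at most $\frac{2p+9/2}{3p+3}(n-1)\le\frac{17}{18}(n-1)$. Comparing with (\ref{Glow}), and using $0<K<AB$, we obtain $-U\le\vartheta G$. Thus
\begin{equation}\label{e1}
I_1\ge(1-\vartheta)\int_MG,\qquad \vartheta:=\max\Big\{\frac{17}{18},\ \frac{4(n+1)}{5(n-1)}\Big\}.
\end{equation}
Since $\vartheta\le1$ for $n\ge9$, the metric is stable.

\emph{Necessity.} If $n\le8$ or $(p,q)=(2,7)$, then $g$ is unstable by Lemmas \ref{phase} and \ref{radial}. Otherwise suppose $\lambda:=\lambda(F)<-\frac14(n-1)(q-1)$, and let $l_0$ be a corresponding TT eigentensor on $F$. For $h=f(r)b^2l_0$ the derivatives omitted from (\ref{vert}) vanish. So $I(h)$ is a positive constant times $\int(f'^2+\lambda b^{-2}f^2)V\,dr$.

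Take $f(r)=f_0(r/R)$ with $f_0\in C_c^\infty(0,\infty)$. By Lemma \ref{phase}(i), this integral multiplied by $R/V(R)$ converges as $R\to\infty$ to
\[ \int_0^\infty\Big(f_0'^2+\lambda\frac{n-1}{q-1}\,\frac{f_0^2}{s^2}\Big)s^n\,ds . \]
This is negative for a suitable $f_0$, because $(n-1)^2/4$ is the best constant in the classical Hardy inequality for the weight $s^n$.

\emph{Holonomy.} The holonomy algebra contains the image of the curvature operator. Since $K>0$, this image contains all $e_0\wedge e_i$ and $e_0\wedge e_\alpha$, and these generate $\mathfrak{so}(n+1)$. \hfill$\Box$

\begin{remark}
For $F=S^q$ the proof shows that $g$ is unstable exactly when $a/b$ is not monotone, that is, when two level sets of $r$ have the same ratio of radii. Such level sets give two Ricci-flat fillings of one boundary metric, after rescaling. This agrees with the relation between negative modes and non-uniqueness in the Dirichlet problem conjectured in [GHP].
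\end{remark}

\subsection{Improvements}

We now show that, away from the borderline cases, a positive term can be added to the right side of (\ref{stab}).

\begin{thm}\label{improve}
Assume (\ref{strict}). Then for all compactly supported $h$,
\begin{equation}\label{imp}
I(h)\ge c\int_M\Big(|\nabla h|^2+\frac{|h|^2}{(1+r)^2}\Big).
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{phase}, $Q$ is comparable to $(1+r)^{-2}$. By (\ref{PQ}) and Lemma \ref{hardy}, the full curvature tensor is bounded by $CQ$. So $\int|\nabla h|^2\le I(h)+C\int Q|h|^2$, and it is enough to prove $I(h)\ge c\int Q|h|^2$.

For the trace part this follows from (\ref{trace}) and (\ref{H}). For $l$, $\omega$ and the zero-average part of $(h_N,\psi)$ it follows from (\ref{e3}), (\ref{e2}) and (\ref{e1}), whose constants are now positive. Since $Q\le H^2$, it remains to show that
\begin{equation}\label{goal}
\int H^2|h|^2V\,dr\le C\,I_0(h)
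\end{equation}
for trace-free triples $h$.

We use the following one-dimensional fact. Suppose $\rho>0$ and $\rho H$ is comparable to a function whose logarithmic derivative in $t$ is everywhere $\ge\varepsilon$, or everywhere $\le-\varepsilon$, for some $\varepsilon>0$. Then for compactly supported $f$
\begin{equation}\label{oned}
\int\rho H^2f^2\,dr\le C\int\rho f'^2\,dr .
\end{equation}
Indeed $dr=n\,dt/H$, so this says $\int\rho Hf^2dt\le C\int\rho H\dot f^2dt$. That follows from one integration by parts and the Cauchy--Schwarz inequality.

The weight $\rho=z^2V$ has this property. By (\ref{yz}) the logarithmic derivative of $z^2VH$ is $2\dot z/z+n-1-\kappa z^2$. This tends to $n-1-\kappa>0$ at $-\infty$, and has positive lower limit at $+\infty$ by Lemma \ref{phase}(ii). The weight $\rho=H^2/V$ has the property as well, since $H$ is decreasing.

Write $h=\alpha J_1+\beta J_2$, so that $h'-\mathcal Rh=\alpha'J_1+\beta'J_2$. Let $\perp$ denote the component orthogonal to $L$. As $|L|$ is comparable to $H$, (\ref{Ldec}) shows that $|J_1^\perp|=|e^\perp|$ is comparable to $z$. By (\ref{square}) and (\ref{oned}),
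\begin{equation}\label{perp}
\int H^2|h^\perp|^2V\,dr\le C\int z^2H^2\alpha^2V\,dr\le C\int z^2\alpha'^2V\,dr\le C\,I_0(h).
\end{equation}
Next put $\ell:=L/|L|$ and $s:=\ip h\ell$. Since $\mathcal R$ is self-adjoint and $\mathcal RJ_2=J_2'$,
\[ \ip{h'-\mathcal Rh}{\ell}=|J_2|\big(s/|J_2|\big)'-2\ip{h^\perp}{\ell'} . \]
By (\ref{rough}), $|\ell'|\le CH$. Apply (\ref{oned}) to $f=s/|J_2|$ with $\rho=|J_2|^2V$, which is comparable to $H^2/V$. Together with (\ref{square}) and (\ref{perp}) this gives $\int H^2s^2V\,dr\le C\,I_0(h)$, and (\ref{goal}) follows.
\end{proof}

The two applications below follow from Theorem \ref{improve} by established methods. We use that $b$ is comparable to $1+r$ and that $|Rm|\le Cb^{-2}$. By Lemma \ref{phase}(i) and the Bishop--Gromov inequality, every ball of radius $R$ has volume at least $cR^{n+1}$. In particular $g$ has bounded geometry.

\subsection{Stability under the Ricci flow}

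We use the $L^2$ method of [SSS] and [DK]. Let $g+h(t)$ evolve by the Ricci--DeTurck flow with background $g$, where $t$ now denotes time. While $|h|$ is small the equation has the form
\begin{equation}\label{flow}
\partial_th=\nabla_i\big((g+h)^{ij}\nabla_jh\big)+2\Rm h+O\big(|\nabla h|^2+|Rm||h|^2\big).
\end{equation}
We need the standard short-time result on a Ricci-flat background of bounded geometry (see [Si], [DK]). There are $\delta_0,T>0$ such that every smooth $h_0$ with $\|h_0\|_\infty\le\delta_0$ is the initial value of a unique uniformly small solution on $[0,T]$, and
\begin{equation}\label{short}
\|\nabla^jh(t)\|_\infty\le C_j\,t^{-j/2}\|h_0\|_\infty,\qquad j\ge0 .
\end{equation}

\begin{cor}
Assume (\ref{strict}). If $h_0$ is smooth and $\|h_0\|_2+\|h_0\|_\infty$ is small enough, then the Ricci--DeTurck flow starting at $g+h_0$ exists for all time. It converges to $g$ uniformly, with all derivatives.
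\end{cor}

\begin{proof}
Suppose $\|h_0\|_\infty\le\delta\le\delta_0$, and let $\chi:=e^{-r/R}$. Pair (\ref{flow}) with $\chi^2h$ and integrate by parts, which is allowed because the volume growth is polynomial. This gives
\[ \frac12\frac d{dt}\int\chi^2|h|^2\le-I(\chi h)+C\delta\int\big(|\nabla(\chi h)|^2+|Rm|\,\chi^2|h|^2\big)+\frac C{R^2}\int\chi^2|h|^2 . \]
Fix $\delta$ so small that (\ref{imp}) absorbs the middle term. Applying Gronwall's lemma and letting $R\to\infty$, we get
\begin{equation}\label{energy}
\|h(t)\|_2^2+c\int_0^t\|\nabla h\|_2^2\le\|h_0\|_2^2 .
\end{equation}
The lower volume bound gives $\|h\|_\infty^{n+3}\le C\|h\|_2^2\,\|\nabla h\|_\infty^{n+1}$. So if $\|h_0\|_2$ is small, then $\|h\|_\infty\le\delta$ on $[T/2,T]$. We can therefore restart the flow at every multiple of $T/2$. It exists for all time, satisfies (\ref{energy}), and has all derivatives uniformly bounded for $t\ge T/2$.

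In particular $\nabla h$ is uniformly Lipschitz and square integrable on $M\times[T,\infty)$. Hence $\|\nabla h(t)\|_\infty\to0$. The interpolation inequality then gives $\|h(t)\|_\infty\to0$, and (\ref{short}) gives the same for all derivatives.
\end{proof}

\subsection{Scalar curvature rigidity}

The last result is an analogue, for the metrics (\ref{bohm}), of the local rigidity theorem of Fischer and Marsden [FM] for flat metrics. We follow their second variation argument.

\begin{cor}
Assume (\ref{strict}) and fix $s\in(n-1,n)$. There is $\varepsilon>0$ with the following property. If a smooth metric $\tilde g$ has nonnegative scalar curvature and $|\nabla^j(\tilde g-g)|\le\varepsilon\,b^{-s-j}$ for $j=0,1,2$, then $\tilde g$ is isometric to $g$.
\end{cor}

\begin{proof}
Let $\beta:=s-1<n-1$. By (\ref{super}) and $Q\ge(n-1)B^2$, we have $-\Delta b^{-\beta}\ge c_\beta\,b^{-\beta-2}$ with $c_\beta>0$. Kato's inequality, the maximum principle on an exhaustion and Schauder estimates then show that the rough Laplacian on vector fields is an isomorphism $C^{2,\alpha}_{-\beta}\to C^{0,\alpha}_{-\beta-2}$. Here $0<\alpha<1$, and these are the H\"older spaces weighted by powers of $b$.

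Since $Ric=0$, this operator is the linearization of the tension field at the identity map. By the implicit function theorem there is a harmonic map $\Phi=\exp Z:(M,\tilde g)\to(M,g)$ with $Z=O(\varepsilon)$ in $C^{2,\alpha}_{-\beta}$. It is smooth and uniformly $C^1$-close to the identity, so it is a diffeomorphism. Write $\Phi_*\tilde g=g+h$. Then
\[ |h|+b|\nabla h|=O(\varepsilon\,b^{-s}),\qquad \dv h=\tfrac12\nabla\tr h+O(|h||\nabla h|), \]
where the second relation expresses that $\Phi$ is harmonic.

Let $\mathcal C$ be the difference of the connections of $g+h$ and $g$. Then
\[ Scal_{g+h}=(g+h)^{ij}\big(\nabla_k\mathcal C^k_{ij}-\nabla_j\mathcal C^k_{ki}+\mathcal C^k_{kl}\mathcal C^l_{ij}-\mathcal C^k_{jl}\mathcal C^l_{ki}\big). \]
Integrate over $\{r<R\}$ against the volume form of $g$, and integrate by parts. The boundary terms are $O(R^{n-s-1})$ and tend to zero. Using $\int\nabla_kh_{ij}\nabla_ih_{jk}=\int\big(|\dv h|^2+\Rm(h,h)\big)$, we obtain
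\[ 0\le\int_MScal_{g+h}=-\frac14I(h)+\int_M\Big(\frac12|\dv h|^2-\frac14|\nabla\tr h|^2+O(|h||\nabla h|^2)\Big)\le-\frac14I(h)+O(\varepsilon)\int_M|\nabla h|^2 . \]
The decay of $h$ allows us to apply (\ref{imp}) to it. For small $\varepsilon$ we conclude that $h=0$.
\end{proof}

\end{document}
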